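# Concentration of the missing mass beyond negative association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Hamou, Boucheron and Ohannessian proved a Bernstein inequality for the missing mass of $n$ independent draws. Its variance factor has the right order under a regular variation assumption. We determine the log-Laplace transform of the centred missing mass for every distribution, with uniform relative error $O(\log^4 n/n)$, on $|\lambda|\le\rho n$ for any $\rho<1$. We also give an explicit Bernstein-type inequality with a matching lower bound for every distribution. Finally, we identify the optimal constants $c$ in the distribution-free tail bounds of order $e^{-cn\epsilon^2}$. The lower-tail constant is $3.105\ldots$, where $1.92$ was known. The upper-tail constant is given by a variational formula and lies in $[2,2.211]$, where $1$ was known.

## 1. Setting and previous results

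Let $U_1,\dots,U_n$ be i.i.d. with law $p=(p_j)$ on a countable set. Discarding trivial cases, assume $0<p_j<1$. Let $N_j$ be the number of occurrences of $j$, and put
$$Y_j=1_{\{N_j=0\}},\qquad M=\sum_jp_jY_j,\qquad \psi(\lambda)=\log Ee^{\lambda(M-EM)}.$$
The variable $M$ is the *missing mass*. Throughout,
$$x_j=np_j,\quad q_j=(1-p_j)^n,\quad \phi(z)=e^z-1-z,\quad h(t)=t-1-\log t.$$

**Distribution-dependent bounds.** Put $k_r=\sum_je^{-x_j}x_j^r/r!$. The main inequality of Ben-Hamou, Boucheron and Ohannessian [1, Proposition 3.8 and Theorem 3.9] states that, for $0\le\lambda<n$,
$$\psi(\lambda)\le\sum_{r\ge2}k_r\Big(\frac\lambda n\Big)^r\le\frac{v^+\lambda^2}{2(1-\lambda/n)},\qquad v^+=\frac2{n^2}\sum_{r\ge2}k_r. \tag{1}$$
They show that $v^+\asymp\operatorname{Var}M$ under regular variation of positive index, and that this fails in general. Skorski [8] and Chandra and Thangaraj [3] gave refinements. Mourtada [7] addresses a different question, bounding $M$ itself up to constant factors.

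**Distribution-free bounds.** The best known sub-Gaussian bounds are
$$P(M-EM\ge\epsilon)\le e^{-n\epsilon^2},\qquad P(M-EM\le-\epsilon)\le e^{-1.92n\epsilon^2}. \tag{2}$$
They are due to McAllester and Ortiz [6] and Berend and Kontorovich [2], respectively. It is suggested in [3] that these two constants are essentially best possible.

All these centred bounds use the negative association of the counts [4] to replace the $Y_j$ by independent variables. Their variance factors therefore cannot go below $v^{\rm ind}=\sum_jp_j^2q_j(1-q_j)$, which can exceed $\operatorname{Var}M$ by an unbounded factor.

## 2. New results

Let $L=\log^2n$ and define
$$\Psi(\lambda)=\min_{t>0}\Big\{nh(t)+\sum_{x_j\le L}\Big[\log\big(1+(e^{\lambda p_j}-1)e^{-tx_j}\big)-\lambda p_je^{-x_j}\Big]\Big\}+\sum_{x_j>L}q_j\phi(\lambda p_j).$$

**Theorem 1.** For every $\rho<1$ there are $C$ and $n_0$, depending only on $\rho$, such that for all $n\ge n_0$, all $p$ and all $|\lambda|\le\rho n$,
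$$|\psi(\lambda)-\Psi(\lambda)|\le C\,\frac{\log^4n}{n}\,\Psi(\lambda).$$

The error is purely relative. For every distribution, the theorem thus determines $\operatorname{Var}M$ up to a factor $1+O(\log^4n/n)$. It does the same for the best sub-gamma variance factor at any scale $\beta/n$ with fixed $\beta>1$. Two examples, to leading order:

| $p$ | $v^+$ | $v^{\rm ind}$ | $\Psi''(0)$ |
|---|---|---|---|
| uniform on $n$ symbols | $0.528/n$ | $0.233/n$ | $0.097/n$ |
| uniform on $n^2$ symbols | $n^{-2}$ | $n^{-3}$ | $n^{-4}/2$ |

For a simpler bound valid at all sample sizes, put $g(j)=p_j1_{\{x_j\le1\}}$ and
$$V=n\operatorname{Var}g(U_1)+n^2\sum_{x_j\le1}p_j^4,\qquad R(\lambda)=\sum_{x_j>1}q_j\phi(\lambda p_j).$$

**Theorem 2.** Let $n\ge2$ and let $p$ be arbitrary.

(a) For $|\lambda|\le n$, we have $\psi(\lambda)\le11V\lambda^2+R(\lambda)$.

(b) For $\rho<1$ and $|\lambda|\le\rho n$, we have $\psi(\lambda)\ge c_\rho\,(V\lambda^2+R(\lambda))$, where $c_\rho>0$ depends only on $\rho$.

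Letting $\lambda\to0$ gives $\operatorname{Var}M\asymp V+\sum_{x_j>1}p_j^2q_j$, with absolute constants. Expanding $\phi$ in (a) shows that the sub-gamma bound in (1) holds with $v^+$ replaced by
$$22V+\frac2{n^2}\max_{r\ge2}\sum_{x_j>1}e^{-x_j}\frac{x_j^r}{r!}.$$
This is at most an absolute constant times $v^+$, and it equals $22n^{-4}$ in the second example above.

For the distribution-free problem, define
$$F(\theta,t,x)=h(t)+\frac1x\log\big(1+(e^{\theta x}-1)e^{-tx}\big)-\theta e^{-x},\qquad \Lambda(\theta)=\inf_{t>0}\sup_{x>0}F(\theta,t,x),$$
$$c_+=\inf_{\theta>0}\frac{\theta^2}{4\Lambda(\theta)},\qquad v_*=\max_{x>0}xe^{-x}\big(1-(1+x)e^{-x}\big)\approx0.161,\qquad c_-=\frac1{2v_*}=3.105\ldots$$

**Theorem 3.** We have $2\le c_+<2.211$, and the following hold.

(a) For all $n\ge1$, all $p$ and all $\epsilon>0$,
$$P(M-EM\ge\epsilon)\le2e^{-c_+n\epsilon^2},\qquad P(M-EM\le-\epsilon)\le6e^{-c_-n\epsilon^2}.$$

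(b) As $n\to\infty$, uniformly in $p$ and $\lambda\ge0$,
$$\psi(\pm\lambda)\le\Big(1+O\Big(\frac{\log^4n}n\Big)\Big)\frac{\lambda^2}{4c_\pm n}.$$
So the prefactors in (a) can be removed if $c_\pm$ is replaced by $c_\pm-o(1)$.

(c) Both constants are optimal. If $P(\pm(M-EM)\ge\epsilon)\le C_ne^{-cn\epsilon^2}$ for all $n,p,\epsilon$, with $\log C_n=o(n)$, then $c\le c_\pm$. Moreover, $\sup_pn\operatorname{Var}M\to v_*$.

The last assertion corrects the value $0.477$ stated in [9]. That value exceeds the known upper bound $0.2603\ldots$ [2, 3], because its derivation replaces $1-q_j$ by $np_j$.

We use two classical tools of occupancy theory: conditioning independent Poisson counts on their sum, and Fourier inversion for conditional moments (see [5]). Bounding a Laplace transform through tilted variances follows [6]. The work here is to obtain relative errors uniform over all $p$, and to solve the extremal problems.

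## 3. A tilted product measure

Fix a set $J$ of symbols, a real number $\lambda=\theta n$, and $t>0$. Write $M_J=\sum_{j\in J}p_jY_j$, and let $\psi_J$ be its centred log-Laplace transform. Let $E_\lambda$ denote expectation under the multinomial law tilted by $e^{\lambda M_J}$.

Put $\gamma_j=(e^{\theta x_j}-1)e^{-tx_j}$ for $j\in J$, and $\gamma_j=0$ otherwise. Under a new probability $\mathbf P$, let the $N_j$ be independent with laws
$$\frac{\operatorname{Poi}(tx_j)+\gamma_j\delta_0}{1+\gamma_j}.$$
For $j\in J$, this multiplies the Poisson weight of $0$ by $e^{\lambda p_j}$ and renormalizes. Set
$$N=\sum_jN_j,\qquad K(\lambda,t)=nh(t)+\sum_j\log(1+\gamma_j),\qquad \omega_n=e^{-n}\frac{n^n}{n!}.$$
Independent Poisson counts conditioned on their sum are multinomial, and $P(\operatorname{Poi}(tn)=n)=\omega_ne^{-nh(t)}$. Hence
$$Ee^{\lambda M_J}=e^{K(\lambda,t)}\,\frac{\mathbf P(N=n)}{\omega_n},\qquad E_\lambda=\mathbf E[\,\cdot\mid N=n]. \tag{3}$$

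For independent $\operatorname{Poi}(x_j)$ counts, $K(\lambda,e^s)$ is the joint log-Laplace transform of $(M_J,N-n)$. Similarly, if $Z\sim\operatorname{Poi}(x)$ and $Y=1_{\{Z=0\}}$, then
$$xF(\theta,e^s,x)=\log Ee^{\theta x(Y-EY)+s(Z-EZ)}. \tag{4}$$

A $\operatorname{Poi}(y)$ variable conditioned to be positive has mean $m(y)=y/(1-e^{-y})$, variance $v(y)=ym'(y)$, and third cumulant $yv'(y)$. The function $m(y)=\frac y2+\frac y2\coth\frac y2$ is convex, with $m(0+)=1$ and $\frac12\le m'\le1$. Thus $v$ is increasing and $y/2\le v(y)\le y$.

Write $\kappa_j=\mathbf P(N_j=0)$ and $m=m(tx_j)$. The centred version of $\alpha Y_j+\beta N_j$ is the orthogonal sum
$$(\alpha-\beta m)(Y_j-\kappa_j)+\beta(1-Y_j)(N_j-m). \tag{5}$$
Consequently,
$$\mathbf{Var}(\alpha Y_j+\beta N_j)=\kappa_j(1-\kappa_j)(\alpha-\beta m)^2+(1-\kappa_j)\beta^2v(tx_j). \tag{6}$$

**Lemma 4.** Let $\chi_j(u)=\mathbf Ee^{iuN_j}$, with $u$ real. If $\theta\le0$, then $|\chi_j(u)|\le e^{-tx_j(1-\cos u)/2}$. If $0\le\theta\le t-\delta$ with $\delta>0$, then $|\chi_j(u)|\le e^{-\delta x_j(1-\cos u)/4}$.

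*Proof.* Put $y=tx_j$. For $\theta\le0$, the law of $N_j$ is a mixture of $\operatorname{Poi}(y)$ and of $\operatorname{Poi}(y)$ conditioned to be positive. The first satisfies the bound. The characteristic function of the second has modulus at most
$$\frac{\int_0^1e^{sy\cos u}ds}{\int_0^1e^{sy}ds}\le e^{-y(1-\cos u)/2},$$
because $e^{-z/2}\int_0^1e^{sz}ds=\sinh(z/2)/(z/2)$ increases with $|z|$.

In the second case, $w=e^{-\delta x_j}\ge\max(\gamma_j,e^{-2y})$. Thus $|\chi_j(u)|\le(e^{-z}+w)/(1+w)$, where $z=y(1-\cos u)\in[0,2y]$. This bound is log-convex in $z$. It equals $1$ at $z=0$ and is at most $2w/(1+w)\le\sqrt w$ at $z=2y$. Interpolating gives the claim. ∎

**Lemma 5.** If $f(0)=f'(0)=0$ and $|f'''|\le f''$, then $zf'(z)\le(2+|z|)f(z)$.

*Proof.* By reflection, assume $z\ge0$. The function $(2+z)f-zf'$ and its derivative vanish at $0$. Its second derivative is $2f'+z(f''-f''')\ge0$. ∎

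Lemma 5 applies to $\phi$. It also applies to every $\psi_J$, since $0\le M_J\le1$.

## 4. Proof of Theorem 1

We may assume $\rho\ge1/2$. Put $\delta=1-\rho$. In this section $n$ is large and all constants depend only on $\rho$. The symbol $\varepsilon_n$ denotes a bound, changing from line to line, that is $O(n^{-k})$ for every $k$, uniformly in $p$ and $\lambda$.

Take $J=\{j:x_j\le L\}$ and $H=J^c$. Write $\Psi=\Psi_J+D$, where $D=\sum_Hq_j\phi(\lambda p_j)$.

### Step 1. The saddle point

The function $K$ is strictly convex in $\log t$. Its minimizer is characterized by $\mathbf EN=n$, that is,
$$t\sum_j\frac{p_j}{1+\gamma_j}=1. \tag{7}$$
If $\theta\ge0$ and $t\ge1$, then $0\le\gamma_j\le1$, so the solution lies in $[1,2]$. If $\theta\le0$ and $t\ge1/2$, then $0\le-\gamma_j\le(1-e^{-x_j})e^{-x_j/2}<0.4$, so the solution lies in $[1/2,1]$.

From now on $t$ is this solution. In both cases,
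$$t-\max(\theta,0)\ge\delta,\qquad -0.4\le\gamma_j\le1,\qquad |\gamma_j|\le x_je^{-\delta x_j}. \tag{8}$$
Also $\kappa_j\le2e^{-\delta x_j}$ and $1-\kappa_j\asymp\min(1,x_j)$. By (6), $\mathbf{Var}\,N_j\le Cx_j$.

We have $\Psi_J(0)=\Psi_J'(0)=0$, and implicit differentiation gives
$$\Psi_J''(\lambda)=\sigma^2:=\min_b\mathbf{Var}(M_J+bN). \tag{9}$$
Let $b$ be the minimizer, and let $T$ be $M_J+bN$ centred under $\mathbf P$. Then $T$ has variance $\sigma^2$ and is uncorrelated with $N$.

### Step 2. A uniform local limit estimate

Let $\Phi(u)=\mathbf Ee^{iu(N-n)}$. Lemma 4 gives $|\Phi(u)|\le e^{-cnu^2}$ on $[-\pi,\pi]$. Explicitly,
$$\Phi(u)=e^{tn(e^{iu}-1)-inu}\prod_j\frac{1+\gamma_j(u)}{1+\gamma_j},\qquad \gamma_j(u)=\gamma_je^{-tx_j(e^{iu}-1)}.$$
On a small complex disc $|u|\le u_0(\rho)$, (8) gives
$$|\gamma_j(u)-\gamma_j|\le4|u|x_j^2e^{-(\delta-4|u|)x_j}\le0.1\min(1,x_j).$$
So $\log\Phi$ is analytic and $O(n)$ on this disc. Cauchy's estimates and the bound on $|\Phi|$ show that $s^2:=\mathbf{Var}\,N\asymp n$, and that for real $|u|\le\pi$,
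$$\Phi(u)=e^{-s^2u^2/2}+O\big(n|u|^3e^{-cnu^2}\big).$$
Integration yields
$$\mathbf P(N=n)\ge\frac c{\sqrt n},\qquad \int_{-r}^ru\,\Phi(u)\,du=O(n^{-3/2})\quad(0<r\le\pi). \tag{10}$$

### Step 3. The symbols in $J$

We show that
$$E_\lambda T=O(L\sigma/\sqrt n),\qquad E_\lambda T^2=\sigma^2\big(1+O(L^2/n)\big). \tag{11}$$

Split each Poisson count indexed by $H$ into independent Poisson pieces of mean at most $tL$. Then $(T,N)$ is a sum of independent pairs $(\xi_k,N_k)$ of the kind considered in Section 3, with $x_k\le L$ and $\sum_kx_k=n$. Each $\xi_k$ has the form (5). Put $\sigma_k^2=\mathbf E\xi_k^2$.

Every variable $\xi$ of the form (5) for such a piece satisfies
$$\mathbf Ee^{2N_k/L}\le C,\qquad \mathbf E[\xi^2e^{2N_k/L}]\le C\,\mathbf E\xi^2. \tag{12}$$
To see this, put $y=tx_k$ and $y'=ye^{2/L}$, so that $y'-y\le C\min(1,y)$. Conditionally on $N_k>0$, the mean of $e^{2N_k/L}$ is
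$$\frac{e^{y'}-1}{e^y-1}\le\frac{y'}ye^{y'-y}\le C.$$
Tilting this conditional law by $e^{2N_k/L}$ changes its parameter to $y'$. Under the tilted law, $(N_k-m(y))^2$ has mean $v(y')+(m(y')-m(y))^2\le Cv(y)$. These facts prove (12) for each term of (5), and orthogonality gives it for their sum.

By (12), $|\chi_k(u)-1|\le1/2$ on a complex disc $|u|\le r:=c/L$. On that disc define
$$A_k(u)=\frac{\mathbf E[\xi_ke^{iuN_k}]}{\chi_k(u)},\qquad B_k(u)=\frac{\mathbf E[\xi_k^2e^{iuN_k}]}{\chi_k(u)}-A_k(u)^2.$$
Again by (12), $|B_k|\le C\sigma_k^2$. Since $\xi_k$ is centred,
$$|A_k|\le2\big|\mathbf E[\xi_k(e^{iuN_k}-e^{iu\mathbf EN_k})]\big|\le Cr\,\mathbf E\big[|\xi_k|e^{N_k/L}|N_k-\mathbf EN_k|\big]\le Cr\sigma_k\sqrt{x_k}.$$
Thus $A=\sum A_k$ and $B=\sum B_k$ are analytic, with $|A|\le Cr\sigma\sqrt n$ and $|B|\le C\sigma^2$. Moreover $A(0)=0$, $A'(0)=i\,\mathbf{Cov}(T,N)=0$ and $B(0)=\sigma^2$. The Schwarz lemma and Cauchy's estimates give, for $|u|\le r$,
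$$|A(u)|\le CL\sigma\sqrt n\,|u|^2,\qquad B(u)=\sigma^2+B'(0)u+O(L^2\sigma^2|u|^2),\qquad |B'(0)|\le CL\sigma^2. \tag{13}$$

By (3) and Fourier inversion, for $\ell=0,1,2$,
$$E_\lambda T^\ell=\frac1{2\pi\mathbf P(N=n)}\int_{-\pi}^\pi\mathbf E[T^\ell e^{iu(N-n)}]\,du.$$
On $|u|\le r$ the three integrands are $\Phi$, $\Phi A$ and $\Phi(A^2+B)$.

For $r<|u|\le\pi$, divide the pieces into three groups, each with $\sum x_k\ge n/4$, and split $T$ accordingly. Each term in the expansion of $T^\ell$ involves at most two groups. Lemma 4, applied to a remaining group, bounds the integrand by $C\sigma^\ell e^{-cn/L^2}\le\varepsilon_n\sigma^\ell$.

Now (10), (13) and $|\Phi|\le e^{-cnu^2}$ give (11).

On $\{N=n\}$, the variables $T$ and $M_J$ differ by a constant. Hence, by (11) and two integrations,
$$\psi_J''=\big(1+O(L^2/n)\big)\Psi_J'',\qquad \psi_J=\big(1+O(L^2/n)\big)\Psi_J. \tag{14}$$

### Step 4. The symbols in $H$

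Assume $H\neq\emptyset$ and $\lambda\ne0$. Put $w=\sum_Hq_j|e^{\lambda p_j}-1|$. Then $w\le|\lambda|e^{-\delta L}$. Since $np_j\ge1$ on $H$, Lemma 5 gives
$$|\lambda|w\le n(n+2)D. \tag{15}$$
In particular $w^2\le\varepsilon_nD$. Expanding the product $\prod_H(1+(e^{\lambda p_j}-1)Y_j)$ gives
$$Ee^{\lambda M_H}=\sum_{S\subseteq H}(1-p(S))^n\prod_{j\in S}(e^{\lambda p_j}-1).$$
Since $(1-p(S))^n\le\prod_Sq_j$, the terms with $|S|\ge2$ contribute $O(w^2)$. Taking logarithms and centring,
$$|\psi_H(\lambda)-D|\le Cw^2\le\varepsilon_nD. \tag{16}$$

It remains to decouple $J$ and $H$. Let $X=|e^{\lambda M_H}-1|$ and $G(\nu)=E_\nu X$, for $\nu$ between $0$ and $\lambda$. The expansion above gives $G(0)\le2w$.

Use the product measure $\mathbf P$ at the saddle point for $\nu$, with the corresponding $T,b,\sigma$. The counts in $H$ are independent Poisson variables, and $t\ge1$ if $\lambda>0$, while $t\ge1/2$ otherwise. Therefore
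$$\mathbf EX\le\exp\Big(\sum_H|\lambda|p_je^{-\delta x_j}\Big)-1\le2|\lambda|e^{-\delta L}.$$
By (10), it follows that $G(\nu)\le\varepsilon_n$.

Write $T=T_J+b(N_H-\mathbf EN_H)$, where $N_H=\sum_HN_j$. Under $\mathbf P$, the variable $T_J$ is independent of $X$, and $\mathbf ET_J^2\le\sigma^2$. Also $|b|\le\sigma$, because $\mathbf{Var}\,N_H\ge1$. Hence, on $\{N=n\}$,
$$|M_J-E_\nu M_J|=|T-E_\nu T|\le|T_J|+Cn\sigma.$$
Cauchy–Schwarz, (10) and (14) give
$$\frac{G'(\nu)^2}{G(\nu)}\le E_\nu\big[X(M_J-E_\nu M_J)^2\big]\le Cn^{5/2}\sigma^2\,\mathbf EX\le\varepsilon_n|\lambda|\psi_J''(\nu).$$
Integrate $(\sqrt G)'$, then use Cauchy–Schwarz and Lemma 5:
$$\big(\sqrt{G(\lambda)}-\sqrt{G(0)}\big)^2\le\varepsilon_n|\lambda|\cdot\lambda\psi_J'(\lambda)\le\varepsilon_n|\lambda|\psi_J(\lambda).$$
Together with (15), this yields
$$|G(\lambda)-G(0)|\le\varepsilon_n|\lambda|\psi_J+2\sqrt{2\varepsilon_n|\lambda|w\,\psi_J}\le\varepsilon_n(\psi_J+D).$$
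Finally, with $\pm$ the sign of $\lambda$,
$$|\psi-\psi_J-\psi_H|=\big|\log(1\pm G(\lambda))-\log(1\pm G(0))\big|\le\varepsilon_n(\psi_J+D).$$
Combining this with (14) and (16) proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $I=\{j:x_j\le1\}$. Since $Y_j=1-N_j+(N_j-1)_+$,
$$M_I=p(I)-\sum_{i=1}^ng(U_i)+Q,\qquad Q=\sum_Ip_j(N_j-1)_+. \tag{17}$$

### Part (a)

We use three facts:

- By negative association [4], the expectation of a product of nonnegative functions of disjoint sets of counts, all monotone in the same direction, is at most the product of their expectations.
- For any bounded $X$, $\log Ee^{X-EX}\le E\phi(X)$.
- For $|s|\le1$ and $z\ge0$, $\phi(sz)\le s^2\phi(z)$.

The first two give $\psi\le\psi_I+R$. Apply Hölder's inequality to (17), with exponent $3$ for the i.i.d. sum and $3/2$ for $Q$. The summands of $Q$ are increasing in the counts, so
$$\psi_I(\lambda)\le\frac{\phi(3)}3\lambda^2n\operatorname{Var}g(U_1)+\frac23\lambda^2\sum_Ip_j^2\,E\phi\big(\tfrac32(N_j-1)_+\big).$$
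For $j\in I$ and $k\ge2$, we have $P(N_j=k)\le x_j^2/k!$. Also
$$\sum_{k\ge2}\frac{\phi(\frac32(k-1))}{k!}=e^{-3/2}\big(e^{e^{3/2}}-1\big)-e-\frac12<16.5,$$
and $\phi(3)/3<6$. Therefore $\psi_I(\lambda)\le11V\lambda^2$.

### Part (b) for $n\ge n_0$

Keep the notation of Section 4. Use (6) and (8), together with $|m(tx_j)-1|\le2x_j$ and $\kappa_jm(tx_j)^2\le C$. Uniformly in real $b$, they give
$$\mathbf{Var}(p_jY_j1_{\{j\in J\}}+bN_j)\asymp\begin{cases}x_j(p_j-b)^2+x_j^2b^2\asymp x_j(p_j-b)^2+x_j^2p_j^2,&x_j\le1,\\ p_j^2e^{-(t-\theta)x_j}+x_jb^2,&1<x_j\le L,\\ x_jb^2,&x_j>L.\end{cases}$$
Sum over $j$ and minimize over $b$. By (9),
$$\Psi_J''(\lambda)\asymp W(t),\qquad W(s):=V+\sum_{1<x_j\le L}p_j^2e^{-(s-\theta)x_j}.$$

We claim that $W(t)\asymp W(1)$. Put $\tau=|t-1|$ and $k=\lceil3/\delta\rceil$. Both $t-\theta$ and $1-\theta$ lie in $[\delta,2]$. By (7) and (8), $\tau\le C\sum_Jp_jx_je^{-\delta x_j}$. Jensen's inequality then gives
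$$\tau^k\le C\sum_Jp_j\min(x_j^3,x_j)e^{-2x_j}\le Cn\min(W(t),W(1)).$$
The terms with $\tau x_j\le1$ in $W(t)$ and $W(1)$ agree within a factor $e$. In either sum, the remaining terms total at most
$$\frac1n\sum_{\tau x_j>1}p_jx_je^{-\delta x_j}\le\frac{C\tau^k}n.$$
This proves the claim.

Since $q_j\asymp e^{-x_j}$ on $J$, we obtain
$$\Psi''(\lambda)\asymp V+\sum_{x_j>1}p_j^2q_je^{\lambda p_j}.$$
Integrate twice and apply Theorem 1.

### Part (b) for $2\le n<n_0$

Here $\lambda$ is bounded. Thus $R(\lambda)\le C\lambda^2\sum_{I^c}p_j^2q_j$, and $|\psi'''|\le\psi''$ gives $\psi(\lambda)\ge c\lambda^2\operatorname{Var}M$.

Take independent copies $U_1',U_2'$. The mixed second difference of $M$ in its first two arguments is
$$\Delta=\sum_jp_j1_{\{j\notin\{U_3,\dots,U_n\}\}}\big(1_{\{U_1=j\}}-1_{\{U_1'=j\}}\big)\big(1_{\{U_2=j\}}-1_{\{U_2'=j\}}\big).$$
If $U_1=U_2=j$ and the other $n$ variables differ from $j$, then $\Delta\ge p_j$. These events are disjoint and have probabilities $p_j^2q_j$. Hence
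$$16\operatorname{Var}M\ge E\Delta^2\ge\sum_jp_j^4q_j.$$
We have $q_j\ge1/4$ on $I$ and $p_j>1/n$ on $I^c$. So $n^2\sum_Ip_j^4$ and $\sum_{I^c}p_j^2q_j$ are both at most $C\operatorname{Var}M$.

By negative association and $(N_j-1)_+^2\le N_j(N_j-1)$, these two sums bound $\operatorname{Var}Q$ and $\operatorname{Var}M_{I^c}$, respectively. Identity (17) then gives $n\operatorname{Var}g(U_1)\le C\operatorname{Var}M$. This completes the proof. ∎

## 6. Proof of Theorem 3

### 6.1. The upper tail

Apply (3) with $J$ the whole alphabet, $\theta\ge0$ and any $t>0$. Each $N_j$ is a mixture of $0$ and a Poisson variable, so $N$ is mixed Poisson. Therefore
$$\mathbf P(N=n)\le\max_yP(\operatorname{Poi}(y)=n)=\omega_n.$$
Put $\Gamma(x)=x^{-1}\log(e^{tx}+e^{\theta x}-1)$ and $x_j'=-n\log(1-p_j)\ge x_j$. Since $q_j=e^{-x_j'}$,
$$\psi(\theta n)\le K-\theta\sum_jx_jq_j=\sum_jx_jF(\theta,t,x_j')+\sum_jx_j\big(\Gamma(x_j)-\Gamma(x_j')\big).$$
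With $\alpha=e^{tx}\ge1$ and $\beta=e^{\theta x}\ge1$,
$$-x^2\Gamma'(x)=\log(\alpha+\beta-1)-\frac{\alpha\log\alpha+\beta\log\beta}{\alpha+\beta-1}\le\log2.$$
Indeed, replacing $\alpha+\beta-1$ by $\alpha+\beta$ increases the expression and turns it into a binary entropy.

Also $x_j'\le x_j/(1-p_j)$, so $x_j(1/x_j-1/x_j')\le p_j$. The sum involving $\Gamma$ is therefore at most $\log2$. Optimizing over $t$,
$$\psi(\theta n)\le n\Lambda(\theta)+\log2\le\frac{n\theta^2}{4c_+}+\log2. \tag{18}$$
Chernoff's bound gives the first inequality in (a).

### 6.2. The bounds on $c_+$

We show that $\Lambda(\theta)\le\theta^2/8$ for $\theta\ge0$.

For $\theta=2u$ with $0<u<1$, choose $t=1+u$. Put $S=2e^{-x}\sinh ux$ and $S_0=2e^{-x}(\cosh ux-1)\le S$. Then
$$\frac d{du}F(2u,1+u,x)=\frac u{1+u}+\frac{2e^{-x}\cosh ux}{1+S}-2e^{-x}\le\frac u{1+u}+\frac{S_0}{1+S_0}.$$
With $z=e^{-ux}$, we have $S_0=z^{(1-u)/u}(1-z)^2$. This is maximal at $z=\frac{1-u}{1+u}$. Using $\frac{1-u}{1+u}\le e^{-2u}$ and $\frac2{1+u}\le e^{(1-u)/(1+u)}$,
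$$S_0\le u^2\exp\Big(-2(1-u)+\frac{2(1-u)}{1+u}\Big)\le u^2e^{-u(1-u)}\le\frac{u^2}{1+u-u^2}.$$
The derivative is thus at most $\frac u{1+u}+\frac{u^2}{1+u}=u$. Hence $F(2u,1+u,x)\le u^2/2=\theta^2/8$ for $0\le u\le1$.

For $\theta\ge2$, choose $t=\theta$. We already know $F(2,2,x)\le1/2$, and
$$\frac d{d\theta}F(\theta,\theta,x)=1-\frac1\theta+\frac{e^{-\theta x}}{2-e^{-\theta x}}-e^{-x}\le1-\frac1\theta\le\frac\theta4.$$
This proves $c_+\ge2$.

For the other direction, let $\operatorname{Ent}(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Use $\log(1+z)\ge\operatorname{Ent}(\alpha)+\alpha\log z$ and minimize over $t$. For every $x>0$ and $0<\alpha<1$, this gives
$$\Lambda(\theta)\ge\log(1-\alpha)+\frac{\operatorname{Ent}(\alpha)+\alpha\log(e^{\theta x}-1)}x-\theta e^{-x}.$$
At $\theta=2.5$, $x=4$ and $\alpha=0.585$, the right side exceeds $0.7068$. Hence $c_+<2.211$.

### 6.3. The extremal problem for the lower tail

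Let $f(x)=xe^{-x}(1-(1+x)e^{-x})$. Its critical points solve $(x-1)e^x=2x^2-1$. A sign change gives a solution $x_*\in(1.93,1.94)$. Put
$$a=x_*e^{-x_*}\in(0.278,0.281).$$

For $Z\sim\operatorname{Poi}(x)$, let $Y=1_{\{Z=0\}}$, $q=e^{-x}$ and $\xi=xY+aZ$. Then
$$\frac{\operatorname{Var}\xi}x=a^2+xe^{-x}(1-2a-e^{-x})=f(x)+(xe^{-x}-a)^2.$$
The last expression shows that $x_*$ is a critical point of this function. The product $xe^{-x}(1-2a-e^{-x})$ is log-concave on the interval where it is positive, and this interval contains $x_*$. So $x_*$ is a global maximizer. It follows that
$$v_*=f(x_*)\ge f(2)>0.16,\qquad \operatorname{Var}\xi\le v_*x\quad\text{for all }x>0.$$

**Lemma 6.** For all $\eta\ge0$ and $x>0$, we have $F(-\eta,e^{-a\eta},x)\le v_*\eta^2/2$.

*Proof.* By (4), we must show that $\log Ee^{-\eta(\xi-E\xi)}\le v_*x\eta^2/2$.

*Case $x\ge\log4$.* Tilt by $e^{-\eta\xi}$. Given $Z>0$, the Poisson parameter becomes $y=xe^{-a\eta}\le x$. Put
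$$d=x-am(y)\ge(1-4a/3)x\ge0.625x.$$
Let $\kappa$ be the tilted probability that $Z=0$. Its log-odds have derivative $-d<0$ in $\eta$, so $\kappa\le q\le1/4$. By (5), the tilted third cumulant of $\xi$ equals
$$\kappa(1-\kappa)\,d\,\big[(1-2\kappa)d^2-3a^2v(y)\big]+(1-\kappa)a^3yv'(y).$$
This is nonnegative, because $(1-2\kappa)d^2\ge0.27x$ and $3a^2v(y)\le0.24x$. Hence the tilted variance is nonincreasing in $\eta$, and it stays at most $v_*x$. Integrating twice gives the bound.

*Case $x<\log4$.* Now put $d=x-am(x)=x(1-\frac a{1-q})$. Use (5) and condition on $Y$. Since $v$ is increasing, the second term of (5) has conditional variance at most $a^2v(x)$ under every negative tilt. Therefore
$$\log Ee^{-\eta(\xi-E\xi)}\le\frac{\eta^2}2\big(a^2v(x)+wd^2\big),$$
where $w$ is the supremum of the variance of $Y$ under the tilts $e^{-\eta dY}$, $\eta\ge0$.

We have $a^2v(x)/x\le a^2m'(\log4)<0.057$. Since $v_*>0.16$, it suffices to prove $wd^2/x<0.103$. There are three subcases.

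- If $d\le0$, then $q>1/2$ and the tilt increases $P(Y=1)$. So $w=q(1-q)\le x$. Also $|d|\le a$, since $m(x)\le1+x$. Thus $wd^2/x\le a^2<0.08$.
- If $d>0$ and $x\le\log2$, then $w\le1/4$ and $d\le(1-2a)x$. Thus $wd^2/x<0.04$.
- If $\log2\le x\le\log4$, then $d>0$ and $q\le1/2$, so $w=q(1-q)$. Thus $wd^2/x=xq(1-q-a)^2/(1-q)$. The logarithmic derivative of this expression is at least $\frac1x-1+\frac q{1-q}\ge\frac1{\log4}-\frac23>0$. Its value at $\log4$ is at most $\frac{\log4}3(0.472)^2<0.103$. ∎

### 6.4. The lower tail

Apply (3) with $J$ the whole alphabet, $\theta=-\eta$ and $t=e^{-a\eta}$. By Lemma 4 and $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$,
$$\mathbf P(N=n)\le\frac1{2\pi}\int_{\mathbb R}e^{-tnu^2/\pi^2}du=\frac12\sqrt{\frac\pi{tn}}.$$
Stirling's bound gives $\omega_n\ge1/(e\sqrt n)$. Since $q_j\le e^{-x_j}$, Lemma 6 yields
$$\psi(-\eta n)\le\sum_jx_jF(-\eta,t,x_j)+\log\frac{e\sqrt\pi}{2\sqrt t}\le\frac{nv_*\eta^2}2+\log\big(2.41e^{a\eta/2}\big). \tag{19}$$
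We may assume $\epsilon\le1$. Take $\eta=\epsilon/v_*\le6.25$, so that $2.41e^{a\eta/2}<6$. Chernoff's bound gives the second inequality in (a).

### 6.5. Part (b)

By the definition of $c_+$ and by Lemma 6, $\Lambda(\pm\theta)\le\theta^2/(4c_\pm)$ for $\theta\ge0$.

Suppose $|\lambda|\le n/2$. Since $F(\theta,t,0+)=h(t)$, the definition of $\Psi$ gives
$$\Psi(\lambda)\le n\Lambda(\lambda/n)+\lambda^2e^{-L/2}.$$
Theorem 1 then proves (b) in this range.

For $\lambda\ge n/2$ use (18), and for $-2n/v_*\le\lambda\le-n/2$ use (19). In both ranges the additive term is $O(1)$, hence $O(\lambda^2/n^2)$. For $\lambda\le-2n/v_*$, the trivial bound $\psi(\lambda)\le|\lambda|\le v_*\lambda^2/(2n)$ suffices.

### 6.6. Optimality

Integrating the tail bound assumed in (c), with $c>0$, gives for $\theta>0$
$$e^{\psi(\pm\theta n)}\le1+C_n\theta n\,e^{n\theta^2/(4c)}.$$
Hence
$$\limsup_n\ \sup_p\frac{\psi(\pm\theta n)}n\le\frac{\theta^2}{4c}. \tag{20}$$

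*Lower tail.* Take $p$ uniform on $\lfloor n/x_*\rfloor$ symbols. For $|\theta|\le1/2$, Theorem 1 gives $\psi(\theta n)/n\to\min_tF(\theta,t,x_*)$. By (4), this limit and its first derivative vanish at $\theta=0$. Its second derivative there is
$$\min_b\frac{\operatorname{Var}(x_*Y+bZ)}{x_*}=f(x_*)=v_*.$$
Letting $\theta\downarrow0$ in (20) gives $c\le c_-$. For the same distributions, Theorem 1 and (9) give $n\operatorname{Var}M\to v_*$. Together with (b), this proves the variance assertion.

*Upper tail.* Fix $\theta>0$. By (4), $F$ is convex in $\log t$, with derivative
$$\frac t{1+(e^{\theta x}-1)e^{-tx}}-1.$$
For every $x$, this is nonpositive at $t=1$ and nonnegative at $t=\max(2,\theta)$. So all minimizations may be restricted to this compact interval. The minimax theorem [10] applies to a function that is continuous and convex in a compact variable and affine in the other. It gives
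$$\Lambda(\theta)=\sup_\mu\min_t\int F(\theta,t,x)\,\mu(dx),$$
where $\mu$ ranges over finitely supported probability measures on $(0,\infty)$.

Fix $\mu=\sum_k\mu_k\delta_{z_k}$ and its minimizer $t$. Let $J$ consist of $\lfloor n\mu_k/z_k\rfloor$ symbols of mass $z_k/n$, for each $k$. Put any remaining mass, which is $O(1/n)$, on one further symbol.

The choice of $t$ gives $\mathbf EN=n+O(1)$. Apply the local limit theorem for i.i.d. lattice variables to each of the finitely many groups. It gives $\log\mathbf P(N=n)=O(\log n)$. Since $\theta n(M-M_J)=O(1)$, identity (3) yields
$$\psi(\theta n)=n\int F(\theta,t,x)\,\mu(dx)+O(\log n).$$
Taking the supremum over $\mu$ in (20) gives $\Lambda(\theta)\le\theta^2/(4c)$ for every $\theta>0$. Thus $c\le c_+$. ∎
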